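# Ratios of critical values of Rankin–Selberg $L$-functions over a totally imaginary field: a proof by Stokes's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Raghuram's rationality theorem and reciprocity law for ratios of consecutive critical values of Rankin–Selberg $L$-functions over an arbitrary totally imaginary field. Stokes's theorem, applied to a truncated Eisenstein series, replaces the analysis of the Borel–Serre boundary. One identity between two explicit vectors gives both the archimedean constant and the sign in the reciprocity law.

## Introduction

The aim of this article is to simplify the proof of Raghuram's theorem [R] on the critical values of $L$-functions for $\mathrm{GL}(n)\times\mathrm{GL}(n')$. As in [R], a ratio of $L$-values is read off from the constant term of an Eisenstein series on $\mathrm{GL}(N)$, where $N=n+n'$. Unlike [R], we never determine the cohomology of the boundary of the locally symmetric space.

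Let $F$ be a totally imaginary number field with discriminant $\delta_F$, and let $F_1$ be its largest subfield that is CM or totally real. There are two cases.

1. **CM**: $F_1$ is a CM field. We put $\theta=N_{F_1/\mathbb Q}(\delta_{F/F_1})^{1/2}$, where $\delta_{F/F_1}$ is the discriminant of any $F_1$-basis of $F$.
2. **TR**: $F_1$ is totally real.

Let $E/\mathbb Q$ be a finite Galois extension containing a copy of $F$. Let $\sigma_f$ and $\sigma'_f$ be strongly inner Hecke summands for $\mathrm{GL}_n/F$ and $\mathrm{GL}_{n'}/F$, defined over $E$, as in [R]. We use only the following property of them. For each $\iota:E\to\mathbb C$ they give cohomological cuspidal representations ${}^\iota\sigma$ and ${}^\iota\sigma'$, whose conjugates under $\gamma\in\mathrm{Aut}(\mathbb C)$ are ${}^{\gamma\circ\iota}\sigma$ and ${}^{\gamma\circ\iota}\sigma'$.

Write $L_\iota(s)=L(s,{}^\iota\sigma\times{}^\iota\sigma'^\vee)$ for the completed $L$-function. A point of $\frac N2+\mathbb Z$ is *critical* if the archimedean factors on both sides of the functional equation are finite there.

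**Theorem** (Raghuram). *Let $m$ and $m+1$ be critical.*

(i) *If $L_\iota(m+1)=0$ for one $\iota$, then $m+1$ is the central point and $L_\iota(m+1)=0$ for all $\iota$.*

(ii) *In the CM-case, if $L_\iota(m+1)\neq0$, then $|\delta_F|^{-nn'/2}L_\iota(m)/L_\iota(m+1)\in\iota(E)$, and for all $\gamma\in\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)$,*
$$
\gamma\left(|\delta_F|^{-nn'/2}\frac{L_\iota(m)}{L_\iota(m+1)}\right)=\frac{\gamma(\theta^{nn'})}{\theta^{nn'}}\cdot|\delta_F|^{-nn'/2}\frac{L_{\gamma\circ\iota}(m)}{L_{\gamma\circ\iota}(m+1)}.
$$

(iii) *In the TR-case, $nn'$ is even. If $L_\iota(m+1)\ne0$, then $L_\iota(m)/L_\iota(m+1)$ lies in $\iota(E)$, and every $\gamma$ carries it to $L_{\gamma\circ\iota}(m)/L_{\gamma\circ\iota}(m+1)$.*

The sign in (ii) is trivial when $F$ is a CM field. We check in §5.2 that it is the product $\varepsilon_{\iota,w}(\gamma)\varepsilon_{\iota,w'}(\gamma)$ of [R].

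For the proof, let $P$ and $Q$ be opposite parabolic subgroups with Levi factor $\mathrm{GL}_n\times\mathrm{GL}_{n'}$. Subtract the Eisenstein class of the conjugate data from the Galois conjugate of an Eisenstein class. The contributions from $P$ cancel, and what remains at $Q$ measures the failure of the reciprocity law. Pairing with a truncated Eisenstein form of complementary degree shows that this remainder is zero (Prop. 4.4). That form has constant terms only along conjugates of $P$ and $Q$, so no other parabolic subgroup has to be considered.

This removes the boundary spectral sequence, the Manin–Drinfeld principle, and the dimension count for Eisenstein cohomology, which [R] adapts from [HR]. Their place is taken by two general analytic facts: truncated automorphic forms decrease rapidly, and forms of moderate growth compute cohomology. The local part also becomes shorter. We need no enumeration of Kostant representatives, no decomposition of nilpotent cohomology, and no irreducibility of the induced representations.

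The case $n=n'=1$ and the idea of comparing conjugate Eisenstein classes go back to Harder [H2]. Totally real fields are treated by Harder and Raghuram [HR]. Part (i) is originally due to Mœglin; see the introduction of [R]. The archimedean steps of [R] were recently extended to other groups by Raghuram and Zou [RZ] and HosseiniJafari [Ho], and the sign criterion in Lemma 2.3(a) is a case of the one in [Ho].

Several devices below are classical. The calculation on a lowest $K$-type is found in [Df] and [H2]. The vectors (4.1) are Kostant's [K]. Integration over simplices is a device of van Est and Dupont [Dp]. The argument at finite places follows [Wa] and [HR]. Formula (4.5) is a cohomological Maass–Selberg relation, of the kind Harder used in rank one [H1]. Our contribution is to use it in place of the boundary analysis, and to match the two Kostant vectors so that the sign appears as the signature of a commutator.

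*Suggestions to the reader.* The quoted results are collected in §1.2, and no result proved in [R], [HR], [RZ] or [Ho] is assumed. The heart of the argument is Section 4.

## 1. Preliminaries

### 1.1. Notation

Let $[F:\mathbb Q]=2r$ and $\Sigma=\mathrm{Hom}(F,\mathbb C)$. Let $c$ be complex conjugation, and put $\bar\eta=c\eta$. For each archimedean place $v$ choose $\eta_v\in\Sigma$ above it, and use it to identify $F_v$ with $\mathbb C$. The measure on $F_v$ is twice Lebesgue measure for $v\mid\infty$, and gives $\mathcal O_v$ volume $1$ otherwise. Then $F\backslash\mathbb A_F$ has volume $|\delta_F|^{1/2}$.

**Spaces and forms.** Put $G_n=\mathrm{Res}_{F/\mathbb Q}\mathrm{GL}_n$, $K_n=\prod_{v\mid\infty}\mathrm U(n)$, and
$$
X_n=G_n(\mathbb R)/K_n\mathbb R_+,\qquad S_n=G_n(\mathbb Q)\backslash\bigl(X_n\times G_n(\mathbb A_f)/K_f\bigr),\qquad b_n=rn(n-1)/2 .
$$
The level $K_f\subset\mathrm{GL}_n(\widehat{\mathcal O}_F)$ is neat and is shrunk whenever necessary. Cohomology is taken in the limit over $K_f$. Let $\mathfrak p_n$ be the complexified tangent space of $X_n$ at the base point, and let $\rho_n=(\frac{n-1}2,\dots,\frac{1-n}2)$. For $\mathrm{GL}_N$ we drop the subscript.

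For a representation $\mathcal V$ and an algebraic representation $\mathcal M$, let
$$
C^\bullet(\mathcal V,\mathcal M)=(\wedge^\bullet\mathfrak p_n^*\otimes\mathcal V\otimes\mathcal M)^{K_n\mathbb R_+}
$$
be the relative Lie algebra complex. When $\mathcal V$ consists of smooth functions on $G_n(\mathbb A)$, these cochains are $\mathcal M$-valued differential forms on $X_n\times G_n(\mathbb A_f)$. Growth conditions, constant terms and truncation of a form refer to its coefficients in $\mathcal V$.

**Galois action.** A dominant integral weight $\mu=(\mu^\eta)_{\eta\in\Sigma}$ defines $\mathcal M_\mu=\bigotimes_\eta\mathcal M_{\mu^\eta}$, where $G_n(\mathbb Q)$ acts on the factor indexed by $\eta$ through $\eta$. For $\gamma\in\mathrm{Aut}(\mathbb C)$ put $({}^\gamma\mu)^{\gamma\eta}=\mu^\eta$. The $\mathbb Q$-structures of the factors give a $\gamma$-linear $G_n(\mathbb Q)$-isomorphism $\gamma:\mathcal M_\mu\to\mathcal M_{{}^\gamma\mu}$. The induced maps on singular cohomology commute with pull-backs and cup products.

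**Parabolic subgroups.** Let $P=MU_P$ and $Q=MU_Q$ be the block upper and block lower triangular subgroups of $G$ with $M=G_n\times G_{n'}$. The letter $R$ denotes either of them, and $\bar R$ the other. We identify the vector group $U_R$ with its Lie algebra $\mathfrak u_R$. The determinant $\delta_R$ of the action of $M$ on $\mathfrak u_R$ is a $\mathbb Q$-rational character, positive on $M(\mathbb R)$. Put
$$
Y_R=R(\mathbb Q)\backslash\bigl(X\times G(\mathbb A_f)/K_f\bigr),\qquad H_R(ulk)=\log|\delta_R(l)|,
$$
where $ulk$ is an adelic Iwasawa decomposition. Thus $Y_R$ is a covering of $S$, and $H_R$ is a function on it. The symbol $\mathrm{Ind}$ denotes normalized induction.

### 1.2. Results quoted from the literature

Call two cuspidal representations *unrelated* if neither is the twist of the other by a complex power of $|\det|$.

**(A) Cuspidal cohomology** ([C, Lemmes 3.14, 4.9, Théorèmes 3.13, 3.19]). Let $\sigma$ be a cuspidal representation of $G_n(\mathbb A)$ that is cohomological with coefficients in $\mathcal M_\mu$.

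There is an integer $\mathsf w$ with $\mu_i^\eta+\mu^{\bar\eta}_{n+1-i}=\mathsf w$ for all $i$ and $\eta$, and $\sigma|\det|^{\mathsf w/2}$ is unitary. For $v\mid\infty$, the representation $\sigma_v$ is induced from the characters $z^{-p_i}\bar z^{\,p_i-\mathsf w}$, where $p=\mu^{\eta_v}+\rho_n$.

The space $\mathcal H(\sigma)=C^{b_n}(\sigma,\mathcal M_\mu)\simeq\sigma_f$ consists of closed forms and embeds in $H^{b_n}(S_n,\mathcal M_\mu)$. Each $\gamma\in\mathrm{Aut}(\mathbb C)$ carries it onto $\mathcal H({}^\gamma\sigma)$, where ${}^\gamma\sigma$ is cuspidal and cohomological of weight ${}^\gamma\mu$.

**(B) $L$-functions** ([Sh, §10.1], [MW1, Appendice], [He, §7]). Let $\sigma,\sigma'$ be unrelated and as in (A), and put $a=(\mathsf w-\mathsf w')/2$. Then $L(s,\sigma\times\sigma'^\vee)$ is entire, and its zeros lie in $0<\mathrm{Re}(s)-a<1$. It satisfies
$$
L(s,\sigma\times\sigma'^\vee)=\text{const}\cdot(|\delta_F|^{nn'}\mathfrak n)^{-s}\,L(1-s,\sigma^\vee\times\sigma'),
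$$
where the positive integer $\mathfrak n$ is the norm of the conductor.

The local Langlands correspondence, twisted by $|\det|^{(1-n)/2}$, commutes with $\mathrm{Aut}(\mathbb C)$. Hence conjugating $\sigma$ and $\sigma'$ by $\gamma$ preserves $\mathfrak n$. For finite $v$, it applies $\gamma$ to the coefficients of $L(s-\frac N2,\sigma_v\times\sigma_v'^\vee)\in\mathbb C(q_v^{-s})$.

**(C) Eisenstein series** ([MW2, II.1.7 and Chap. IV], [MW1]). Let $\tau,\tau'$ be unrelated unitary cuspidal representations of $G_n(\mathbb A)$ and $G_{n'}(\mathbb A)$. The Eisenstein series on $\mathrm{Ind}_R^G((\tau\otimes\tau')|\delta_R|^s)$ is holomorphic for $\mathrm{Re}(s)\ge0$. There it defines an intertwining map $\mathrm{Eis}$ into the automorphic forms. Its constant terms along proper parabolic subgroups not conjugate to $P$ or $Q$ vanish, and
$$
(\mathrm{Eis}f)_R=f\ [\,+\,w_0^*Jf\,],\qquad(\mathrm{Eis}f)_{\bar R}=Jf\ [\,+\,w_0^*f\,].
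$$
The bracketed terms occur only when $n=n'$, and $w_0^*$ is then left translation by the permutation matrix exchanging the blocks. The operator $J$ is the analytic continuation of $\int_{U_{\bar R}(\mathbb A)}f(ug)\,du$, for the measure giving $U_{\bar R}(\mathbb Q)$ covolume one. In terms of our local measures, $J=|\delta_F|^{-nn'/2}\bigotimes_vJ_v$. All of this may be twisted by a power of $|\det|$ on $G(\mathbb A)$.

**(D) Local operators** ([Wa, Thm. IV.1.1], [MW1, Prop. I.10], [Sh, Thm. 6.3.1]). For finite $v$, the operator $J_v(s)$ on $\mathrm{Ind}_P^G(\tau_v|\det|^s\otimes\tau'_v)$ is rational in $q_v^{-s}$. The normalized operator
$$
\frac{L(s+1,\tau_v\times\tau_v'^\vee)}{L(s,\tau_v\times\tau_v'^\vee)}\,J_v(s)
$$
is holomorphic and nonzero for $\mathrm{Re}(s)\ge0$. For unramified data it takes the standard spherical vector to the standard spherical vector.

**(E) Truncation** ([A1, Lemma 5.1], [A2, Lemma 1.4]). The map from $\{H_R\ge t\}\subset Y_R$ to $S$ is proper. If $\mathcal E=\mathrm{Eis}f$ is as in (C) and $t$ is large, then
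$$
\Lambda^t\mathcal E(g)=\mathcal E(g)-\sum_R\ \sum_{\substack{g_0\in R(\mathbb Q)\backslash G(\mathbb Q)\\ H_R(g_0g)>t}}\mathcal E_R(g_0g)
$$
decreases rapidly modulo the centre. Here and below, $\sum_R$ runs over $P$ and $Q$ if $n\ne n'$, and over $Q$ alone if $n=n'$.

**(F) De Rham theory** ([B1, Thm. 7.4], [B2, §3], [Sc, Satz 1.10]). On an arithmetic quotient of $X$ or of $X_n\times X_{n'}$, cohomology with algebraic coefficients is computed by the forms $\omega$ such that $\omega$ and $d\omega$ have moderate growth. The pull-back to $Y_R$ of a closed form on $S$ is cohomologous to its constant term along $R$.

## 2. Critical points and a signature

Fix cohomological cuspidal representations $\sigma,\sigma'$ of weights $\mu,\mu'$ for which $m$ and $m+1$ are critical. Objects attached to $({}^\gamma\sigma,{}^\gamma\sigma')$ carry a left superscript $\gamma$.

Twisting $\sigma$ by the integral power $|\det|^{m+N/2}$ commutes with $\mathrm{Aut}(\mathbb C)$, moves $m$ to $-N/2$, and preserves $m-a$. So in Sections 2–4 we assume $m=-N/2$.

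### 2.1. A combinatorial lemma

Let $i\mapsto i^*$ reverse each of the blocks $\{1,\dots,n\}$ and $\{n+1,\dots,N\}$. Define $N$-tuples by
$$
x^\eta=(\mu^\eta,\mu'^\eta)+\rho,\qquad y_i^\eta=x^{\bar\eta}_{i^*}.
$$
By (A),
$$
x_i^\eta+y_i^\eta=\begin{cases}\mathsf w+n'&(i\le n),\\ \mathsf w'-n&(i>n).\end{cases}\tag{2.1}
$$
At an archimedean place $v$, write $x,y$ for $x^{\eta_v},y^{\eta_v}$. Then $(\sigma_v\otimes\sigma'_v)|\delta_P|^{-1/2}$ is induced from the character $\chi_v=\bigotimes_iz^{-x_i}\bar z^{-y_i}$ of the diagonal torus. With $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$, this gives
$$
L(s-\tfrac N2,\sigma_v\times\sigma_v'^\vee)=\prod_{i\le n<j}\Gamma_{\mathbb C}(s+d_{ij}),\qquad d_{ij}=\max(x_j-x_i,\ y_j-y_i)\in\mathbb Z.\tag{2.2}
$$

**Lemma 2.3.**

(a) *For all $\eta$ and all $i\ne j$, we have $(x^\eta_i-x^\eta_j)(y^\eta_i-y^\eta_j)<0$.*

(b) *The representations $\sigma$ and $\sigma'$ are unrelated.*

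(c) *For $\gamma\in\mathrm{Aut}(\mathbb C)$, the conjugate pair has the same $a$, and $m,m+1$ are critical for it. Moreover $x^{\gamma^{-1}c\gamma\eta}=x^{\bar\eta}$.*

*Proof.* The factor on the other side of the functional equation from (2.2) is $\prod\Gamma_{\mathbb C}(1-s+d_{ji})$. Both products are finite at $s=0$ and $s=1$ exactly when all $d_{ij}$ and $d_{ji}$ are positive. This is the inequality in (a) for $\eta=\eta_v$ and indices in different blocks. Within a block the inequality always holds, since $x$ decreases and $y$ increases. Passing to $\bar\eta_v$ exchanges $x$ and $y$ and applies $*$. So criticality is equivalent to (a).

By (a) the integers $y_i-x_i$ are distinct. They describe the restriction of $\chi_v$ to the compact torus, and (b) follows.

Since $rn\mathsf w=\sum_{\eta,i}\mu_i^\eta$, conjugation preserves $\mathsf w$, and likewise $\mathsf w'$. We have ${}^\gamma x^{\gamma\eta}=x^\eta$, so (2.1) for the two pairs gives ${}^\gamma y^{\gamma\eta}=y^\eta$. This is the identity in (c). It also shows that (a) holds for the conjugate pair. ∎

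### 2.2. The signature

Put
$$
\Phi=\{(\eta,i,j):\ i\le n<j,\ x_i^\eta<x_j^\eta\},
$$
and let $\ell_\eta$ be the number of elements with first entry $\eta$. By Lemma 2.3(a), for $i\le n<j$,
$$
\text{exactly one of }(\eta,i,j)\text{ and }(\bar\eta,i^*,j^*)\text{ lies in }\Phi.\tag{2.4}
$$
In particular $|\Phi|=rnn'=b-b_n-b_{n'}$.

By Lemma 2.3(c), the commutator $p_\gamma=\gamma^{-1}c\gamma c$ satisfies $x^{p_\gamma\eta}=x^\eta$. It therefore permutes $\Phi$ through the first entry. Let $\varepsilon(\gamma)$ be the signature of this permutation.

**Lemma 2.5.** *If $nn'$ is even, then $\varepsilon(\gamma)=1$. If $nn'$ is odd, then $F$ is in the CM-case and $\varepsilon(\gamma)=\gamma(\theta)/\theta$.*

*Proof.* The cycle of $p_\gamma$ through $\eta$ lifts to $\ell_\eta$ cycles of the same length in $\Phi$. So $\varepsilon(\gamma)$ is the signature of $p_\gamma$ on $O=\{\eta:\ell_\eta\text{ is odd}\}$. By (2.4) and Lemma 2.3(c), every conjugate $c'$ of $c$ satisfies $\ell_{c'\eta}=nn'-\ell_\eta$.

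If $nn'$ is even, then $c$ and $\gamma^{-1}c\gamma$ are involutions of $O$ without fixed points. They have the same signature, so their product is even.

If $nn'$ is odd, each $c'$ exchanges $O$ with its complement. The products $c'c''$ of two conjugates of $c$ generate a normal subgroup, which fixes a number field pointwise exactly when that field is CM or totally real. By Galois theory, its orbits on $\Sigma$ are the fibres $\Sigma_\nu$ over the embeddings $\nu$ of $F_1$. Hence $O$ is a union of fibres and contains exactly one of $\Sigma_\nu,\Sigma_{\bar\nu}$ for each $\nu$. In particular $F_1$ is CM.

Order each fibre so that $c$ preserves the orders, and let $s_\nu$ be the signature of $\gamma:\Sigma_\nu\to\Sigma_{\gamma\nu}$. On $\Sigma_\nu$ the commutator has signature $s_\nu s_{\bar\nu}$. Thus $\varepsilon(\gamma)=\prod_\nu s_\nu$, the product being over all $\nu$. For an $F_1$-basis $(f_k)$ of $F$ we have $\theta=\pm\prod_\nu\det(\eta(f_k))_{\eta\in\Sigma_\nu,\,k}$, and $\gamma$ multiplies this by $\prod_\nu s_\nu$. ∎

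## 3. The intertwining operator

In Sections 3 and 4 we also assume $m\ge a$. Put
$$
I_R=\mathrm{Ind}_{R(\mathbb A)}^{G(\mathbb A)}\bigl((\sigma\otimes\sigma')|\delta_P|^{-1/2}\bigr)=I_{R,\infty}\otimes I_{R,f}.
$$
Thus $I_P$ and $I_Q$ are the unnormalized inductions of $\sigma\otimes\sigma'$ and $(\sigma\otimes\sigma')|\delta_P|^{-1}$. Statement (C) applies to both $I_P$ and $I_Q^\vee$, in each case at $s=(m-a)/N\ge0$.

By Lemma 2.3(a), the entries of $x^\eta$ are distinct. Their decreasing rearrangement is therefore $\lambda^\eta+\rho$ with $\lambda^\eta$ dominant and integral. Put $\mathcal M=\mathcal M_\lambda$.

Call a root $(\eta,i,j)$ of $G$ *$x$-positive* if $x_i^\eta>x_j^\eta$, and let $\rho_x$ be half the sum of these roots. For this positive system, $\mathcal M$ has highest weight $x-\rho_x$.

### 3.1. Archimedean places

By induction in stages, $I_{R,\infty}$ is induced from $\chi=\bigotimes_v\chi_v$ on the Borel subgroup $B_MU_R$, where $B_M\subset M$ is upper triangular. The group $\mathbb R_+$ acts trivially on $I_{R,\infty}\otimes\mathcal M$. An element of $C^b(I_{R,\infty},\mathcal M)$ is therefore a function
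$$
\xi:G(\mathbb R)\to W=\wedge^b\mathfrak p^*\otimes\mathcal M
$$
that transforms on the left as in the principal series and satisfies $\xi(gk)=k^{-1}\xi(g)$ for $k\in K$.

**Proposition 3.1.** *The map $\xi\mapsto\xi(1)$ identifies $C^b(I_{R,\infty},\mathcal M)$ with a line in $W$, the same for $P$ and $Q$. For $\xi\in C^b(I_{P,\infty},\mathcal M)$,*
$$
(J_\infty\xi)(1)=\frac{L_\infty(m,\sigma\times\sigma'^\vee)}{L_\infty(m+1,\sigma\times\sigma'^\vee)}\ \xi(1).
$$

*Proof.* Induce $\chi$ from any Borel subgroup containing the diagonal torus. By the Iwasawa decomposition, evaluation at $1$ identifies the cochains of degree $b$ with the vectors in $W$ of weight $x-y$ under the diagonal torus of $K$.

Consider the factor $\mathrm U(N)$ at $v$, with the $x^{\eta_v}$-positive roots. The highest weight of $\mathcal M_{\lambda^{\eta_v}}$ is $x-\rho_x$. The group acts on $\mathcal M_{\lambda^{\bar\eta_v}}$ through $\bar k={}^tk^{-1}$, and $y$ is ordered oppositely to $x$. So the highest weight there is $-y-\rho_x$.

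The nonzero weights of $\mathfrak p^*$ are the roots of $K$, each with multiplicity one, and $b$ of them are positive. So $\wedge^b\mathfrak p^*$ has highest weight $2\rho_x$, with multiplicity one. The three highest weights add up to $x-y$. The weight space is therefore the line spanned by the tensor product of the highest weight vectors.

Now twist $\sigma$ by $|\det|^s$ with $\mathrm{Re}(s)$ large. The integral $J_\infty$ is a composition of rank-one integrals between adjacent Borel subgroups [Sh, Thm. 4.2.2], one for each $v$ and each pair $i\le n<j$. Each acts on our line by a scalar. In the corresponding $\mathrm{SL}_2(\mathbb C)$, with $\Delta=(1+|z|^2)^{1/2}$,
$$
\begin{pmatrix}1&0\\z&1\end{pmatrix}=\begin{pmatrix}\Delta^{-1}&*\\0&\Delta\end{pmatrix}k_z,\qquad k_z=\Delta^{-1}\begin{pmatrix}1&-\bar z\\z&1\end{pmatrix}.
$$
Put $p=x_j-x_i$ and $q=y_j-y_i$. The integrand is $\Delta^{-2-2s-p-q}k_z^{-1}\xi(1)$. For this $\mathrm{SU}(2)$, the vector $\xi(1)$ is a highest or lowest weight vector of weight $\pm(p-q)$. So the component of $k_z^{-1}\xi(1)$ along $\xi(1)$ is $\Delta^{-|p-q|}\xi(1)$. The scalar is
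$$
\int_{\mathbb C}(1+|z|^2)^{-1-s-d_{ij}}\,dz=\frac{2\pi}{s+d_{ij}}=\frac{\Gamma_{\mathbb C}(s+d_{ij})}{\Gamma_{\mathbb C}(s+1+d_{ij})}.
$$
Multiply these scalars, continue to $s=0$, and use (2.2). ∎

### 3.2. Finite places

Realize $\sigma_f\otimes\sigma'_f$ on $\mathcal H=\mathcal H(\sigma)\otimes\mathcal H(\sigma')$, so that $I_{R,f}$ consists of functions $\varphi:G(\mathbb A_f)\to\mathcal H$. The character $|\delta_P|$ takes rational values on $M(\mathbb A_f)$. So by (A), $\varphi\mapsto\gamma\circ\varphi$ is a $\gamma$-linear isomorphism $I_{R,f}\to{}^\gamma I_{R,f}$.

Let $J^\circ:I_{P,f}\to I_{Q,f}$ be the tensor product of the normalized operators of (D), taken at $s=m-a$.

**Lemma 3.2.** *The operator $J^\circ$ is nonzero, and $\gamma(J^\circ\varphi)={}^\gamma\!J^\circ(\gamma\varphi)$.*

*Proof.* Nonvanishing is part of (D), and equivariance can be checked at each finite place $v$. Twist $\sigma_v$ by $|\det|^s$. For $k\in\mathrm{GL}_N(\mathcal O_v)$ the unnormalized integral is
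$$
\int\varphi_v(uk)\,h(u)^{-s}\,du,\qquad u=\begin{pmatrix}1_n&0\\Z&1_{n'}\end{pmatrix},
$$
where $h(u)$ is the largest absolute value of a maximal minor of $(Z\ \ 1_{n'})$.

The level sets of $h$ are compact and open. The integral is thus a power series in $q_v^{-s}$ whose coefficients are finite $\mathbb Q$-linear combinations of values of $\varphi_v$. Replacing $\varphi_v$ by $\gamma\varphi_v$ applies $\gamma$ to these coefficients. By (B), the normalizing factor transforms in the same way. By (D), the product is a rational function of $q_v^{-s}$ that is regular at $q_v^{-s}=1$. Evaluation at that point commutes with $\gamma$. ∎

## 4. Eisenstein cohomology

### 4.1. Closed forms on $Y_P$ and $Y_Q$

Put $V_P=\mathcal M_\mu\otimes\mathcal M_{\mu'}$ and $V_Q=V_P\otimes\delta_P$, acting on the same space. Choose a $B_M$-highest vector $\mathsf u$ in this space, a vector $\mathsf m\ne0$ of weight $x-\rho_x$ in $\mathcal M$, and an ordering of $\Phi$. For the conjugate pair we use $\gamma\mathsf u$, $\gamma\mathsf m$, and the ordering transported by $\gamma$.

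Let $e_{ij}^\eta$ be the linear form $Z\mapsto\eta(Z_{ij})$. Define $h_R\in\wedge^{|\Phi|}\mathfrak u_R^*\otimes\mathcal M$ by
$$
h_P=\Bigl(\bigwedge_{(\eta,i,j)\in\Phi}e^\eta_{ij}\Bigr)\otimes\mathsf m,\qquad
h_Q=\Bigl(\bigwedge_{(\eta,i,j)\in\Phi}e^{\bar\eta}_{j^*i^*}\Bigr)\otimes\mathsf m.\tag{4.1}
$$
By (2.4), each wedge product runs over exactly the $x$-negative roots in $\mathfrak u_R$. So the weight of $h_R$ is $x$ minus half the sum of the roots of $B_MU_R$. This is the highest weight of $V_R$.

A root $\alpha'$ of $B_M$ is $x$-positive, so its root vector kills $\mathsf m$. That root vector sends a factor $e_\alpha$ of the wedge product to zero or to a multiple of $e_{\alpha-\alpha'}$, which is already a factor. Hence $h_R$ is a $B_M$-highest vector, and there is a unique $M$-map
$$
\kappa_R:V_R\to\wedge^{|\Phi|}\mathfrak u_R^*\otimes\mathcal M,\qquad\kappa_R(\mathsf u)=h_R.
$$

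Regard $\kappa_R$ as the $\mathrm{Hom}(V_R,\mathcal M)$-valued polynomial differential form $u\mapsto u\circ\kappa_R$ on $U_R(\mathbb R)$. It is equivariant for the affine action of $R(\mathbb R)$ on $U_R(\mathbb R)=R(\mathbb R)/M(\mathbb R)$. It is also closed. Indeed, $U_R$ is abelian, so the differential is $\sum_\alpha e_\alpha\wedge X_\alpha$, with the root vectors $X_\alpha\in\mathfrak u_R$ acting on $\mathcal M$. This operator commutes with $M$. Each of its terms kills $h_R$, because either $X_\alpha\mathsf m=0$ or $e_\alpha$ is already a factor.

The Iwasawa decomposition gives $X=U_R(\mathbb R)\times X_n\times X_{n'}\times\mathbb R$, with last coordinate $H_R$. For $\varphi\in I_{R,f}$ define a closed $b$-form on $X\times G(\mathbb A_f)$ by
$$
\omega_R(\varphi)|_{X\times\{g\}}=\kappa_R\wedge\bigl(\varphi(g)|_{X_n\times X_{n'}\times\{1\}}\bigr).\tag{4.2}
$$
It is $R(\mathbb Q)$-equivariant, and so descends to $Y_R$. For $R=Q$ this uses the product formula, $|\delta_P(l_f)|^{-1}=\delta_P(l)$ for $l\in M(\mathbb Q)$. By the equivariance of $\kappa_R$, its coefficients lie in $I_R$.

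Put
$$
\mathcal L=|\delta_F|^{-nn'/2}\frac{L(m,\sigma\times\sigma'^\vee)}{L(m+1,\sigma\times\sigma'^\vee)}.
$$
This is a well-defined complex number by (B), because $m\ge a$.

**Proposition 4.3.**

(a) *The map $\omega_R:I_{R,f}\to C^b(I_R,\mathcal M)$ is bijective. In particular, every element of $C^b(I_R,\mathcal M)$ is closed.*

(b) *We have $J\omega_P(\varphi)=\pm\mathcal L\,\omega_Q(J^\circ\varphi)$, with a sign depending only on $n,n',r$.*

(c) *In the cohomology of $Y_P$ and $Y_Q$ respectively,*
$$
\gamma[\omega_P(\varphi)]=[{}^\gamma\omega_P(\gamma\varphi)],\qquad\gamma[\omega_Q(\varphi)]=\varepsilon(\gamma)\,[{}^\gamma\omega_Q(\gamma\varphi)].
$$

*Proof.* (a) Let $\dot w\in M(\mathbb C)$ have component $1$ at each $\eta_v$, and the permutation matrix of $*$ at each $\bar\eta_v$. Apply the highest weight argument of Prop. 3.1 to $G_n$ and $G_{n'}$. It shows that the archimedean generator of $\mathcal H$ has value $e_M\otimes\dot w\mathsf u$ at the identity. Here $e_M$ is a nonzero exterior form, and $\dot w\mathsf u\in V_P$ is highest at each $\eta_v$ and lowest at each $\bar\eta_v$.

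So $\omega_R(\varphi)=\xi_R\otimes\varphi$, where
$$
\xi_P(1)=\dot wh_P\wedge e_M,\qquad\xi_Q(1)=\delta_P(\dot w)\,\dot wh_Q\wedge e_M,\qquad\delta_P(\dot w)=\pm1 .
$$
These vectors are nonzero, and $C^b(I_{R,\infty},\mathcal M)$ is a line. This proves (a).

(b) For $Z\in\mathfrak u_P(\mathbb R)$, the matrices $Z$ and ${}^t\bar Z\in\mathfrak u_Q(\mathbb R)$ differ by an element of $\mathrm{Lie}\,K$. Hence $e^\eta_{ij}$ on $\mathfrak u_P$ and $e^{\bar\eta}_{ji}$ on $\mathfrak u_Q$ define the same element of $\mathfrak p^*$.

Since $\dot w$ applies $*$ at exactly one of $\eta,\bar\eta$, it follows that $\dot we^\eta_{ij}=\dot we^{\bar\eta}_{j^*i^*}$ in $\mathfrak p^*$. Comparing the factors in (4.1) one by one gives
$$
\dot wh_P=\dot wh_Q .
$$
Thus $\xi_P(1)=\delta_P(\dot w)\xi_Q(1)$. Now (b) follows from Prop. 3.1, the definition of $J^\circ$, and $J=|\delta_F|^{-nn'/2}\bigotimes_vJ_v$.

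(c) A component of $Y_R$ is $\Gamma\backslash X$, where $\Gamma=R(\mathbb Q)\cap gK_fg^{-1}$, and $\delta_P$ is trivial on $\Gamma$. By (4.2), the class of $\omega_R(\varphi)$ there is the cup product of $[\kappa_R]$ with the pull-back of $[\varphi(g)]$. So it suffices to see how $\gamma$ acts on $[\kappa_R]$.

In the group cohomology of $\Gamma$, this class is represented by the homogeneous cocycle
$$
(g_0,\dots,g_{|\Phi|})\longmapsto\int_{[g_0\cdot0,\ \dots,\ g_{|\Phi|}\cdot0]}\kappa_R ,
$$
where the integral is over an affine simplex in $U_R(\mathbb R)$. The vertices are rational, and a monomial form has a rational integral over such a simplex. So $\gamma$ acts on $[\kappa_R]$ by acting on the coefficients of $\kappa_R$ in rational coordinates on $U_R$. This action sends $e_{ij}^\eta$ to $e_{ij}^{\gamma\eta}$, and sends $\kappa_R$ to the $M$-map taking $\gamma\mathsf u$ to $\gamma(h_R)$.

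Clearly $\gamma(h_P)={}^\gamma h_P$. The factor indexed by $(\eta,i,j)\in\Phi$ is $e_{j^*i^*}^{\gamma c\eta}$ in $\gamma(h_Q)$, and is $e_{j^*i^*}^{c\gamma\eta}$ in ${}^\gamma h_Q$. Since $\gamma c=c\gamma p_\gamma$, the two wedge products differ by the permutation $p_\gamma$ of $\Phi$. Hence $\gamma(h_Q)=\varepsilon(\gamma)\,{}^\gamma h_Q$. ∎

### 4.2. An application of Stokes's theorem

**Proposition 4.4.** *Suppose that a class in $H^b(S,\mathcal M)$ pulls back to $[\omega_Q(\varphi)]$ on $Y_Q$. If $n\ne n'$, suppose also that it pulls back to zero on $Y_P$. Then $\varphi=0$.*

*Proof.* By (F), represent the class by a form $\omega$ of moderate growth. Put $\beta_Q=\omega_Q(\varphi)$ and $\beta_P=0$.

*Step 1: a test form.* The wedge product and the duality between $I_Q^\vee$ and $I_Q$ give a nondegenerate pairing
$$
C^{\dim X-q}(I_Q^\vee,\mathcal M^\vee)\times C^q(I_Q,\mathcal M)\to\mathbb C,
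$$
under which the differentials are adjoint up to sign [BW, Chap. I]. Take any $\zeta\in C^{\dim X-b-1}(I_Q^\vee,\mathcal M^\vee)$. By Prop. 4.3(a), $d\zeta$ pairs to zero with all of $C^b(I_Q,\mathcal M)$. So $\zeta$ is closed, and by (C), $\mathcal E=\mathrm{Eis}\,\zeta$ is a closed form on $S$.

*Step 2: Stokes's theorem.* Fix a large $t$, and let $Z_R=\{H_R=t\}\subset Y_R$. For $\psi\in C_c^\infty(S)$, unfold the sum defining $\Lambda^t\mathcal E$. With a suitable orientation of $Z_R$, this gives
$$
\begin{aligned}
\int_Sd\psi\wedge\Lambda^t\mathcal E\wedge\omega
&=\int_Sd(\psi\,\mathcal E\wedge\omega)-\sum_R\int_{\{H_R\ge t\}}d(\psi\,\mathcal E_R\wedge\omega)\\
&=\sum_R\int_{Z_R}\psi\,\mathcal E_R\wedge\omega .
\end{aligned}
$$
All supports are compact, by the properness in (E).

Since $S$ is complete, we may let $\psi$ increase to $1$, with $d\psi$ uniformly bounded and tending to $0$. The left side tends to zero, because $\Lambda^t\mathcal E$ decreases rapidly. The coefficients of $\mathcal E_R$ are cusp forms on $M$, so $\mathcal E_R$ decreases rapidly on $Z_R$. Dominated convergence gives
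$$
\sum_R\int_{Z_R}\mathcal E_R\wedge\omega=0.\tag{4.5}
$$

*Step 3: replacing $\omega$ by $\beta_R$.* Since $\mathcal E_R$ is $U_R(\mathbb A)$-invariant, we may replace $\omega$ in (4.5) by its constant term $\omega_R$. The form $\omega_R-\beta_R$ has moderate growth, and is exact by (F) and the hypothesis. By averaging, it has a $U_R(\mathbb A)$-invariant primitive.

On a component of $Z_R$, the invariant forms make up the bounded double complex
$$
\Omega^\bullet\bigl(\Gamma_M\backslash(X_n\times X_{n'}),\ \wedge^\bullet\mathfrak u_R^*\otimes\mathcal M\bigr),
$$
with $\Gamma_M$ arithmetic. Apply (F) to each coefficient system $\wedge^q\mathfrak u_R^*\otimes\mathcal M$. It follows that the total complex and its subcomplex of moderate growth have the same cohomology.

So $\omega_R-\beta_R$ has a primitive of moderate growth on $Z_R$. By Stokes's theorem, with cutoffs as above, its integral against the closed, rapidly decreasing form $\mathcal E_R$ vanishes. Thus (4.5) becomes
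$$
\int_{Z_Q}\mathcal E_Q\wedge\beta_Q=0 .
$$

*Step 4: conclusion.* If $n\ne n'$, then $\mathcal E_Q=\zeta$. If $n=n'$, there is the additional term $w_0^*J\zeta$. Its coefficients restrict to cusp forms of type $\sigma'^\vee\otimes\sigma^\vee$ on $M(\mathbb Q)\backslash M(\mathbb A)^1$. These pair to zero with $\sigma\otimes\sigma'$, by Lemma 2.3(b). In both cases, $\int_{Z_Q}\zeta\wedge\beta_Q=0$.

In Iwasawa coordinates, this integral is a nonzero constant times the integral of the coefficient of $\zeta\wedge dH_Q\wedge\beta_Q$ over
$$
M(\mathbb Q)\backslash M(\mathbb A)^1\times K\times\mathrm{GL}_N(\widehat{\mathcal O}_F).
$$
That is the pairing of Step 1 between $\zeta$ and $dH_Q\wedge\beta_Q\in C^{b+1}(I_Q,\mathcal M)$. As $\zeta$ was arbitrary, $dH_Q\wedge\beta_Q=0$. By (4.2), $\beta_Q$ does not involve $dH_Q$. Hence $\beta_Q=0$, and $\varphi=0$. ∎

## 5. The main theorem on $L$-values

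### 5.1. Proof of the Theorem

Fix $\iota$, put $\sigma={}^\iota\sigma$ and $\sigma'={}^\iota\sigma'$, and let $\gamma\in\mathrm{Aut}(\mathbb C)$. By Lemma 2.3, the conjugate pair satisfies the same hypotheses and has the same $a$.

**The case $m\ge a$.** Here $L_\iota(m+1)\neq0$ for every $\iota$, by (B). Twist so that $m=-N/2$. By Lemma 3.2, choose $\varphi\in I_{P,f}$ with $J^\circ\varphi\ne0$. Consider the class
$$
\gamma\bigl[\mathrm{Eis}\ \omega_P(\varphi)\bigr]-\bigl[\mathrm{Eis}\ {}^\gamma\omega_P(\gamma\varphi)\bigr]\in H^b(S,{}^\gamma\mathcal M).
$$
Compute its pull-backs using (F), (C), Prop. 4.3 and Lemma 3.2. If $n\ne n'$, its pull-back to $Y_P$ is
$$
\gamma[\omega_P(\varphi)]-[{}^\gamma\omega_P(\gamma\varphi)]=0 .
$$
If $n=n'$, the bracketed terms in (C) contribute the translate of this same zero class by $w_0\in G(\mathbb Q)$ to the pull-back to $Y_Q$. So in both cases the pull-back to $Y_Q$ is
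$$
\pm\bigl(\varepsilon(\gamma)\,\gamma(\mathcal L)-{}^\gamma\!\mathcal L\bigr)\,\bigl[{}^\gamma\omega_Q(\gamma J^\circ\varphi)\bigr].
$$
Since $\gamma J^\circ\varphi\ne0$, Prop. 4.4 for the conjugate pair gives
$$
\gamma(\mathcal L)=\varepsilon(\gamma)\,{}^\gamma\!\mathcal L.\tag{5.1}
$$
This holds whether or not $\mathcal L$ is zero.

**The case $m<a$.** The first case applies to the pair $(\sigma^\vee,\sigma'^\vee)$ at the critical points $-m$ and $1-m$. By Lemma 2.5, that pair has the same sign $\varepsilon(\gamma)$. By (B), $L_\iota(m)\ne0$ and
$$
|\delta_F|^{nn'/2}\frac{L_\iota(m+1)}{L_\iota(m)}=\mathfrak n^{-1}\,|\delta_F|^{-nn'/2}\frac{L(-m,\sigma^\vee\times\sigma')}{L(1-m,\sigma^\vee\times\sigma')}.
$$
Conjugation preserves $\mathfrak n$, so the left side transforms as in (5.1). If it vanishes, then all $L_{\gamma\circ\iota}(m+1)$ vanish. Otherwise, taking reciprocals gives (5.1) for $\mathcal L$.

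**Conclusion.** Every embedding of $E$ has the form $\gamma\circ\iota$, so the vanishing of $L_\iota(m+1)$ is independent of $\iota$. If it vanishes, then $m+1-a\in\frac12\mathbb Z$ lies strictly between $0$ and $1$, and so equals $\frac12$. This proves (i).

Suppose that $L_\iota(m+1)\ne0$. If $\gamma$ fixes $\iota(E)$ pointwise, it acts trivially on $\Sigma$. Then $\varepsilon(\gamma)=1$, and (5.1) reads $\gamma(\mathcal L)=\mathcal L$. Hence $\mathcal L\in\iota(E)$. Every element of $\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)$ extends to $\mathbb C$, so (5.1) and Lemma 2.5 give (ii).

In the TR-case, Lemma 2.5 shows that $nn'$ is even and that $\varepsilon(\gamma)=1$. Then $|\delta_F|^{-nn'/2}$ is rational, and (iii) follows. ∎

### 5.2. Compatibility with Raghuram's signatures and Deligne's conjecture

The Kostant representatives $w$ and $w'$ of [R] have lengths $\ell_\eta$ and $nn'-\ell_\eta$ at $\eta$. The signature $\varepsilon_{\iota,w}(\gamma)$ is the sign incurred when $\gamma$ reorders a wedge product, indexed by $\Sigma$, of forms of degrees $\ell_\eta$. That is,
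$$
\varepsilon_{\iota,w}(\gamma)=\prod_{\eta<\eta',\ \gamma\eta>\gamma\eta'}(-1)^{\ell_\eta\ell_{\eta'}}.
$$
The signature $\varepsilon_{\iota,w'}(\gamma)$ is the same product with $nn'-\ell$ in place of $\ell$. We order $\Sigma$ as the wedge products are grouped in [R, §5.4]: each fibre $\Sigma_\nu$ is an interval, and conjugate fibres are adjacent.

If $nn'$ is even, the two signatures agree and their product is $1$. If $nn'$ is odd, an inverted pair contributes $-1$ to their product exactly when both members lie in $O$ or both lie outside $O$. The pairs within a single fibre contribute $\prod_\nu s_\nu$. Every other such pair cancels against its complex conjugate. In both cases
$$
\varepsilon_{\iota,w}(\gamma)\,\varepsilon_{\iota,w'}(\gamma)=\varepsilon(\gamma),
$$
so (ii) is the reciprocity law stated in [R].

Finally, in the CM-case $\delta_F=\delta_{F_1}^{[F:F_1]}\theta^2$ modulo rational squares, and $\theta^2>0$. So (ii) says that
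$$
|\delta_{F_1}|^{nn'[F:F_1]/2}\,\frac{L_\iota(m)}{L_\iota(m+1)}
$$
is Galois equivariant with no sign. This is the form that [R, §5.4] derives from Deligne's conjecture [De].
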